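# Atoms, dipole waves, and the quantum limit of saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a two-level atom in free space can scatter photons out of a focused beam whose quantum state is arbitrary. The rate is bounded by a universal function of one parameter, the photon flux in the dipole wave. This function is given by a linear integral equation, and at full overlap with the dipole wave it is attained at every flux. It has no quadratic term at weak flux and approaches half the spontaneous emission rate exponentially at strong flux. In particular, no state of the incident light can keep the atom inverted on average. For incomplete overlap we find the optimum to second order at weak flux, and its exact leading distance from saturation at strong flux.

## I. Introduction

An atom at the focus of a good lens or mirror can scatter a large fraction of a weak beam, but it soon saturates as the power is raised. How many photons can it scatter per unit time if the incident flux is fixed and the light may be in any quantum state?

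Van Enk [1] solved the scattering problem for coherent states by expanding the field in multipole waves. The beam enters the atomic dynamics through its dipole wave content $p=|\mathcal O_d|^2$, where $\mathcal O_d$ is its overlap with the dipole wave of the transition. For photon flux $F$ and decay rate $\Gamma$, the resonant scattering rate is $\Gamma P_{\rm coh}$, with

$$P_{\rm coh}=\frac{4x}{1+8x},\qquad x=\frac{pF}{\Gamma}.\tag{1}$$

Later work on coherent light showed that a weak beam can be reflected perfectly [2], treated realistic lenses [3], and used a second beam to tune the photon statistics [4].

Nonclassical illumination has been studied for particular families of states. These include squeezed light [5], the output of other emitters [6,7], and Fock and related pulses [8]. A single photon can excite the atom completely at one instant [9]. For the time-averaged population in an arbitrary state, however, the only limit we know of is the elementary one, $\min(1,4x)$.

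Here we optimize over all states. Let $\rho$ solve

$$\rho(k)+\frac1\pi\int_{-Q}^{Q}\frac{\rho(q)\,dq}{1+(k-q)^2}=\frac1{2\pi},\tag{2}$$

and define $\Phi(x)$ through the parameter $Q$ by

$$x=\int_{-Q}^Q\rho(k)\,dk,\qquad \Phi=\int_{-Q}^Q\frac{\rho(k)\,dk}{k^2+1/4}.\tag{3}$$

Suppose that an atom in its ground state meets a pulse of duration $T$ and mean photon number $N$. We show that, whatever the state of the pulse, the mean number of scattered photons obeys

$$N_{\rm sc}\le(\Gamma T+2)\,\Phi\!\left(\frac{pN}{\Gamma T+2}\right)<\frac{\Gamma T}{2}+1.\tag{4}$$

For $p=1$ and long pulses this bound is attained asymptotically. Thus $\Phi$ is the exact replacement for Eq. (1) when the state of the light is free.

The closest earlier results come from the Bethe ansatz. Rupasov and Yudson diagonalized the atom-field problem [10], and Mahmoodian et al. obtained the delays of its multiphoton bound states [11]. Equation (2) is Gaudin's equation [12]. It also describes the super-Tonks-Girardeau gas [13], and an equation of this type has appeared for photons in an atomic chain [14]. The main new step is an inequality that holds for every state confined to a time window. It leads to Eq. (2) as the solution of an optimization problem.

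Section II fixes the model. Section III derives two general properties of the time the atom spends excited. In Section IV we prove Eq. (4) and construct the optimal light. Section V treats finite apertures, and Section VI lists what remains open.

## II. Dipole waves

We make the electric-dipole, rotating-wave and Markov approximations of Ref. [1], and no others. We set $\Gamma=1$ and measure frequencies from the atomic resonance.

Only one dipole wave couples to the atom. Its input operator satisfies $[b(t),b^\dagger(t')]=\delta(t-t')$. With $dB=b\,dt$, the unitary evolution obeys the Itô equation [15]

$$dU=\left[\sigma^-dB^\dagger-\sigma^+dB-(\tfrac12+i\omega)\sigma^+\sigma^-dt\right]U.\tag{5}$$

Here $\omega$ is an auxiliary shift of the atomic frequency, whose physical value is zero. The only nonzero Itô product is $dB\,dB^\dagger=dt$. This rule expresses normal ordering and assumes nothing about the state.

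A beam with input operator $c$ enters through

$$b=\sqrt p\,c+\sqrt{1-p}\,c_0,\tag{6}$$

where $c_0$ is in the vacuum. If light may arrive in any mode inside a cone of half-angle $\theta$, we take $c$ to be the dipole wave truncated to that cone, since the orthogonal modes in the cone do not couple. For a dipole along the axis, $p=\frac12-\frac34\cos\theta+\frac14\cos^3\theta$ [1].

By a pulse of duration $T$ we mean any state of $c$ that is vacuum outside $[0,T]$. The atom starts in $|g\rangle$. Its source field has the dipole pattern and carries the flux $P(t)=\langle\sigma^+\sigma^-\rangle$. Hence $N_{\rm sc}=\tau(0)$, where

$$\tau(\omega)=\int_0^\infty P(t)\,dt.$$

We define

$$P_{\max}(x,p)=\limsup_{T\to\infty}\ \sup\frac{\tau(0)}{T},\tag{7}$$

with the supremum over all pulses of duration $T$ for which $pN\le xT$. By causality this also bounds the long-time average for continuous beams.

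Excitation number is conserved, so coherences between different photon numbers do not affect $P$. Every pulse can therefore be treated as a mixture of pure $n$-photon states $\Psi$. On such a state the normally ordered Dyson series used below terminate.

For comparison, Eq. (1) is the optimum over all mixtures of coherent states, even with time-dependent amplitudes $\beta(t)$ in the dipole wave. With $s=\langle\sigma^-\rangle$, the Bloch equations give

$$\dot P=-P-2\,{\rm Re}(\beta^*s),\qquad \frac{d}{dt}\left[4|s|^2+(2P-1)^2\right]=4P(1-2P)-4|s|^2.$$

Average over a long time and over the mixture. The Cauchy-Schwarz inequality yields $\bar P^2\le4x\,\overline{|s|^2}\le4x\bar P(1-2\bar P)$, that is, $\bar P\le P_{\rm coh}$.

## III. Atom-field interaction

Throughout this section $\Psi$ is a normalized $n$-photon pulse of duration $T$.

### A. Complex atomic frequency

Take the expectation value of the Heisenberg operators $\sigma^\pm(t),\sigma_z(t)$ in $|g\rangle$ and in the vacuum of $c_0$. This leaves operators $s_\pm,s_z$ that act on the beam. With $dC=c\,dt$, Eq. (5) gives

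$$
\begin{aligned}
ds_+&=-(\tfrac12-i\omega)s_+dt+\sqrt p\,s_z\,dC^\dagger,\\
ds_z&=-(1+s_z)dt-2\sqrt p\,(s_+dC+s_-dC^\dagger),\\
ds_-&=-(\tfrac12+i\omega)s_-dt+\sqrt p\,s_z\,dC.
\end{aligned}\tag{8}
$$

Write $w(t)=\langle\Psi|s_z(t)|\Psi\rangle=2P-1$. After the pulse $\dot w=-(1+w)$, so

$$\tau(\omega)=\frac12\int_0^T(1+w)\,dt+\frac{1+w(T)}2.\tag{9}$$

Equations (8) and (9) also define $\tau$ for complex $\omega$. The finite Dyson series shows that $\tau$ is entire and bounded in every horizontal strip. It is real on the real axis.

Collect the operators in a column $X=(\sqrt2s_+,\,s_z,\,-\sqrt2s_-)^T$, with basis vectors $e_+,e_0,e_-$. Then

$$dX=\left(\sqrt p\,J\,dC^\dagger-\sqrt p\,J^\dagger dC-G\,dt\right)X-e_0\,dt,\qquad X(0)=-e_0,\tag{10}$$

where

$$J=\sqrt2\,(e_+e_0^\dagger+e_0e_-^\dagger),\qquad G={\rm diag}(\tfrac12-i\omega,\ 1,\ \tfrac12+i\omega).$$

The field terms cancel in the Itô differential of $X^\dagger X$, leaving

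$$d(X^\dagger X)=-\left(X^\dagger WX+s_z+s_z^\dagger\right)dt,\qquad W=G+G^\dagger-pJ^\dagger J.\tag{11}$$

For real $\omega$ and $p>1/2$, the matrix $W$ has a negative eigenvalue. This is why the classical argument based on the length of the Bloch vector fails. On the line ${\rm Im}\,\omega=-p/2$, however,

$$W=(1-p)\,{\rm diag}(1,2,1)\ge0.\tag{12}$$

Put $\phi(t)=X(t)\Psi$ and $\xi=e_0\otimes\Psi$, so that $w=\langle\xi|\phi\rangle$. Integrating Eq. (11) gives

$$2\,{\rm Re}\int_0^Tw\,dt=1-\|\phi(T)\|^2-\int_0^T\langle\phi|W|\phi\rangle\,dt.$$

Inserting this in Eq. (9), we obtain the identity

$${\rm Re}\,\tau(\omega)=\frac T2+1-\frac14\|\phi(T)-\xi\|^2-\frac14\int_0^T\langle\phi|W|\phi\rangle\,dt.\tag{13}$$

The function ${\rm Re}\,\tau$ is harmonic, bounded in the strip $|{\rm Im}\,\omega|\le p/2$, and even in ${\rm Im}\,\omega$. By the maximum principle, throughout that strip

$${\rm Re}\,\tau(\omega)\le\frac T2+1-\frac{1-p}4\,I,\qquad I=\inf_{{\rm Im}\,\omega=-p/2}\int_0^T\|\phi\|^2dt.\tag{14}$$

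At $\omega=0$ this already excludes a lasting inversion. The flux dependence will come from using the whole strip.

### B. Decomposition into Lorentzians

Now let $p=1$. Define

$$\ell_y(k)=\frac{y}{\pi(k^2+y^2)},\qquad K(k)=2\pi\ell_{1/2}(k)=\frac1{k^2+1/4}.$$

We show that there is a positive measure $\nu$ such that, for real $\omega$,

$$\tau(\omega)=\int K(k-\omega)\,d\nu(k),\qquad \int d\nu\le n.\tag{15}$$

This form is suggested by the Bethe eigenvalues of Refs. [10,11]. The derivation below does not require completeness of the Bethe states.

Iterating Eq. (5) gives the scattering operator $S(\omega)=A(\frac12+i\omega)$, where

$$A(z)=\sum_{m=0}^n(-1)^m\!\!\int_{t_1<t_1'<\dots<t_m<t_m'}\!\!e^{-z\sum_j(t_j'-t_j)}\prod_jb^\dagger(t_j')\prod_jb(t_j)\,d^mt\,d^mt'.$$

The kernel of the $m$th term is dominated by a product of $m$ convolution kernels, each of norm $1/{\rm Re}\,z$. So $A(z)$ is analytic in norm for ${\rm Re}\,z>0$, and

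$$\|A(z)-1\|\le\sum_{m=1}^n\left(\frac n{{\rm Re}\,z}\right)^m.\tag{16}$$

The operator $S$ is an isometry, because the atom returns to $|g\rangle$ after any pulse. Time reflection combined with complex conjugation turns $S$ into $S^\dagger$, so $S$ is unitary. Differentiating Eq. (5) gives $iU^\dagger\partial_\omega U=\int_0^t\sigma^+\sigma^-dt'$, and hence

$$\tau(\omega)=\langle\Psi|\,iS^\dagger\partial_\omega S\,|\Psi\rangle.\tag{17}$$

The operators $S(\omega)$ commute with one another, which is a form of the Yang-Baxter relation. To see this, note that $S(\omega_2)S(\omega_1)$ describes two cascaded atoms [6]. Their coupling operator is $\sigma_1^-+\sigma_2^-$, and their Hamiltonian is

$$\omega_1\sigma_1^+\sigma_1^-+\omega_2\sigma_2^+\sigma_2^-+\tfrac i2(\sigma_1^+\sigma_2^--\sigma_2^+\sigma_1^-).$$

In the singlet-triplet basis, the diagonal elements are symmetric in $\omega_1$ and $\omega_2$. The only off-diagonal elements are $(\omega_1-\omega_2-i)/2$ and its conjugate, and they involve the singlet. Exchanging the frequencies changes only their phase. A change of phase of the singlet undoes this, and it leaves both the coupling operator and $|gg\rangle$ unchanged. The scattering operator is therefore the same for both orders.

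Thus the $S(\omega)$ generate a commutative $C^*$-algebra, which contains every $A(z)$ by analytic continuation. Let $\alpha(z)$ be the value of a character of this algebra (a joint spectral value) on $A(z)$. It is analytic for ${\rm Re}\,z>0$ and has modulus one on ${\rm Re}\,z=\frac12$. By Eq. (16) and the maximum principle, $|\alpha|\le1$ to the right of that line.

Write the zeros of $\alpha$ in that half-plane as $\frac12+y_j+ik_j$. The identity $\alpha(z)\,\alpha(1-z^*)^*=1$ extends from the line to the strip $0<{\rm Re}\,z<1$. There are thus no zeros in this strip, so $y_j\ge\frac12$. For any finite set of zeros, counted with multiplicity, the maximum principle gives $|\alpha|\le|\mathcal B|$, where

$$\mathcal B(z)=\prod_j\frac{z-\frac12-ik_j-y_j}{z-\frac12-ik_j+y_j}.$$

For large real $z$ we have $|\mathcal B|=1-2\sum y_j/z+O(z^{-2})$, whereas Eq. (16) gives $|\alpha|\ge1-n/z-O(z^{-2})$. So $2\sum y_j\le n$, and there are at most $n$ zeros.

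Include all of them in $\mathcal B$. Then $-\ln|\alpha/\mathcal B|$ is a nonnegative harmonic function that vanishes on the boundary, so it is a multiple of ${\rm Re}\,z-\frac12$. Since $\alpha/\mathcal B\to1$ as $z\to+\infty$, we conclude that $\alpha=\mathcal B$. The corresponding value of $iS^\dagger\partial_\omega S$ is

$$\sum_j2\pi\ell_{y_j}(\omega-k_j).$$

Now $2\pi\ell_y=K*\ell_{y-1/2}$, where $*$ denotes convolution and $\ell_0$ is a delta function. Each character therefore gives a function of the form (15). Such functions form a convex set that is closed under pointwise limits, by weak compactness of the measures of mass at most $n$. Every state on the algebra is a limit of mixtures of characters, and Eq. (15) follows.

## IV. Photon flux and saturation

### A. Upper bound

It suffices to prove Eq. (4) for $p=1$. For other $p$, the reduced state of the dipole wave is itself a pulse of duration $T$, with mean photon number $pN$.

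Put $L=T+2$. Continue Eq. (15) into the strip and apply Eq. (14). For real $\omega$ and $0<y<\frac12$,

$${\rm Re}\,\tau(\omega-iy)=\pi\left[(\ell_{1/2-y}+\ell_{1/2+y})*\nu\right](\omega)\le\frac L2.$$

Letting $y\to\frac12$ gives an inequality between measures,

$$\nu+\ell_1*\nu\le\frac L{2\pi}.\tag{18}$$

This is an exclusion principle: a pulse of finite duration can place only a limited weight near resonance, however many photons it holds. The inequality is linear in $\nu$, so it holds for mixtures too, with $\int d\nu\le N$.

The first inequality in Eq. (4) now follows, by taking $\mu=\nu/L$, from the formula

$$\Phi(x)=\max\left\{\int K\,d\mu:\ \mu\ge0,\ \int d\mu\le x,\ \mu+\ell_1*\mu\le\frac1{2\pi}\right\}.\tag{19}$$

We prove this formula by duality. The dual variable is the dressed energy familiar from integrable spin chains, and we use the standard resolvent kernel [16].

Let

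$$u(k)=\frac1{2\cosh\pi k},\qquad R=u*\ell_{1/2}.$$

Both functions are positive, even and decreasing in $|k|$, and both have integral $\frac12$. The Fourier transforms of $\ell_y$ and $u$ are $e^{-y|t|}$ and $1/[2\cosh(t/2)]$. It follows that $1-R*$ is the inverse of $1+\ell_1*$, and that $K=2\pi(u+\ell_1*u)$.

Equation (2) has a unique bounded solution, since its integral operator has norm less than one on $[-Q,Q]$. Use the same equation to extend $\rho$ to all $k$, and split it into parts $\rho_{\rm in}$ and $\rho_{\rm out}$ inside and outside $[-Q,Q]$. Applying $1-R*$ gives

$$\rho=\frac1{4\pi}+R*\rho_{\rm out}.\tag{20}$$

Iteration shows that $1/4\pi\le\rho\le1/2\pi$. Hence the continuous function $x(Q)$ takes every positive value, and $\rho_{\rm in}$ is admissible in Eq. (19). Moreover,

$$\Phi=2\pi\int u\,(\rho_{\rm in}+\ell_1*\rho_{\rm in})\,dk=\frac12-2\pi\int u\,\rho_{\rm out}\,dk<\frac12,\tag{21}$$

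which is the second inequality in Eq. (4).

It remains to show that no admissible $\mu$ does better than $\rho_{\rm in}$. For $0\le\lambda\le4$, consider

$$\epsilon+\ell_1*\epsilon_+=K-\lambda,\qquad \epsilon_+=\max(\epsilon,0).\tag{22}$$

Applying $1-R*$ gives the equivalent equation

$$\epsilon=2\pi u-\frac\lambda2+R*\min(\epsilon,0).$$

The right side is a contraction on bounded continuous functions, with constant $\frac12$. It preserves the class of even functions that are nonincreasing in $|k|$. So the solution is unique, continuous in $\lambda$, even, and strictly decreasing in $|k|$ because $u$ is.

The solution is $2\pi u$ at $\lambda=0$ and $K-4$ at $\lambda=4$. For any $Q>0$ we can therefore choose $\lambda$ so that $\epsilon(Q)=0$, and then $\epsilon_+$ has support $[-Q,Q]$. Equation (22) implies $K\le\lambda+\epsilon_++\ell_1*\epsilon_+$ everywhere. For every admissible $\mu$,

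$$\int K\,d\mu\le\lambda\int d\mu+\int\epsilon_+\,d(\mu+\ell_1*\mu)\le\lambda x+\frac1{2\pi}\int\epsilon_+\,dk.$$

Both steps are equalities for $d\mu=\rho_{\rm in}dk$. This proves Eq. (19), and with it Eq. (4). It also shows that $\Phi$ is a well-defined, nondecreasing and concave function of $x$. In particular $P_{\max}(x,p)\le\Phi(x)$.

### B. Light that attains the bound

Take $p=1$, and imagine that the output is returned to the input after a delay $T$. We will find a stationary state of this ring. During one round trip the atom cannot tell whether the ring is closed, so the same state, laid out on an open line, keeps $P$ constant for a time $T$.

Label the photons by their arrival times $0<t_1<t_2<\dots<T$. A state with $n$ excitations has an $n$-photon amplitude $\psi_g$ and an $(n-1)$-photon amplitude $\psi_e$. With $\mathbf t$ denoting the remaining arguments, Eq. (5) gives the eigenvalue equations

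$$-iE\psi_g=\sum_j\partial_j\psi_g,\qquad -iE\psi_e=\sum_j\partial_j\psi_e-(\tfrac12+i\omega)\psi_e-\psi_g(0,\mathbf t),\tag{23}$$

and the boundary conditions

$$\psi_g(\mathbf t,T)=\psi_g(0,\mathbf t)+\psi_e(\mathbf t),\qquad \psi_e(\mathbf t,T)=\psi_e(0,\mathbf t).\tag{24}$$

We use the Bethe states of Ref. [10]. For distinct real $k_1,\dots,k_n$, sum over their orderings $(q_1,\dots,q_n)$:

$$\psi_g=\sum_q\mathcal A_q\,e^{-i\sum_jq_jt_j},\qquad \psi_e=\sum_q\mathcal A_q\,f_{q_1}\,e^{-i\sum_{j\ge2}q_jt_{j-1}},\tag{25}$$

$$\mathcal A_q=\prod_{j<l}\left(1+\frac i{q_j-q_l}\right),\qquad f_k=\frac{-1}{\frac12+i(\omega-k)}.$$

These amplitudes are nonzero and satisfy Eq. (23) with $E=\sum k_j$. The first boundary condition holds if

$$e^{-ik_jT}=(1+f_{k_j})\prod_{l\ne j}\frac{k_j-k_l+i}{k_j-k_l-i}.\tag{26}$$

The second then requires $\mathcal A_q\,[f_{q_1}-(1+f_{q_1})f_{q_2}]$ to be odd under $q_1\leftrightarrow q_2$. This is true because the bracket equals $-if_{q_1}f_{q_2}(q_1-q_2-i)$.

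Equation (26) is satisfied if $Z(k_j)=2\pi(j-n/2)$ for $j=1,\dots,n$, where

$$Z(k)=kT+2\arctan[2(k-\omega)]-\sum_l2\arctan(k-k_l).\tag{27}$$

To see that such roots exist at $\omega=0$, map $(k_j)$ to $(k_j')$ by

$$k_j'T+2\arctan2k_j'=2\pi(j-n/2)+\sum_l2\arctan(k_j-k_l).$$

This map takes the compact convex set $-2\pi n/T\le k_1\le\dots\le k_n\le2\pi n/T$ continuously into itself. By Brouwer's theorem it has a fixed point. The right side increases by at least $2\pi$ from $j$ to $j+1$, so $k_{j+1}-k_j\ge2\pi/(T+4)$.

Now let $T\to\infty$ with $n=\lfloor xT\rfloor$. Let $\mu$ be any limit point of the measures $\mu_T=T^{-1}\sum_j\delta_{k_j}$. It has mass $x$ and density at most $1/2\pi$. Along the subsequence, $Z/T$ and its derivative converge uniformly on bounded sets. The limit $Z_\infty$ satisfies

$$Z_\infty'=1-2\pi\,\ell_1*\mu\ge1-\frac2\pi\arctan\pi x>0.\tag{28}$$

The numbers $Z(k_j)/T$ fill $[-\pi x,\pi x]$ with spacing $2\pi/T$. So $\mu$ has density $Z_\infty'/2\pi$ on the single interval where $|Z_\infty|\le\pi x$, and this density solves the integral equation (2) on that interval. By uniqueness it is symmetric about the midpoint $k_0$. The values of $Z_\infty$ at the two ends then add up to $2k_0$, so $k_0=0$. Thus $d\mu=\rho_{\rm in}dk$.

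To find the population, we vary $\omega$. The Jacobian of the root equations is

$$M_{jl}=\delta_{jl}Z'(k_j)+2\pi\ell_1(k_j-k_l).$$

The second term is a positive matrix, since $\ell_1$ has a positive Fourier transform. By Eq. (28), $M\ge\kappa T$ for large $T$, with $\kappa>0$ depending only on $x$. The roots therefore depend smoothly on $\omega$.

Let $\mathbf K=(K(k_j))$ and $\mathbf 1=(1,\dots,1)$. Then $M\,\partial_\omega\mathbf k=\mathbf K$ and $M\mathbf 1=T\mathbf 1+\mathbf K$. The Hellmann-Feynman theorem gives

$$P=\frac{\partial E}{\partial\omega}=\mathbf 1\cdot M^{-1}\mathbf K=\int K\,d\mu_T-\frac{\mathbf K\cdot M^{-1}\mathbf K}{T}\ \longrightarrow\ \Phi(x),$$

because $\mathbf K\cdot M^{-1}\mathbf K\le16n/(\kappa T)$.

Finally, the state (25) can be reached from an atom in $|g\rangle$. In the component $\psi_e$, replace the atomic excitation by a photon with amplitude $-e^{t/2}$ on $t<0$. That photon is absorbed completely by $t=0$ [9]. Cutting it off at $t=-\sqrt T$ changes the state by $O(e^{-\sqrt T/2})$ in norm. The result is an $n$-photon pulse of duration $T+\sqrt T$ with $\tau(0)\ge T[\Phi(x)-o(1)]$. We conclude that

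$$P_{\max}(x,1)=\Phi(x)\qquad\text{for every }x>0.\tag{29}$$

### C. Special cases

- **Weak flux.** Equation (2) gives $\rho=1/2\pi+O(x)$ and $Q=\pi x+O(x^2)$. With $K=4-16k^2+O(k^4)$,
$$\Phi(x)=4x-\frac{16\pi^2}{3}x^3+O(x^4).\tag{30}$$
Coherent light gives $4x-32x^2+O(x^3)$. The leading saturation term can thus be removed, but the cubic term cannot.

- **$x=1/8$.** This is the usual saturation flux, where $P_{\rm coh}=1/4$. The uniform density $3/8\pi$ on $|k|\le\pi/6$ is admissible in Eq. (19), since $\ell_1\le1/\pi$. Hence $\Phi(1/8)\ge(3/2\pi)\arctan(\pi/3)>0.38$. The optimal light scatters over 50% more photons than any classical light of equal flux.

- **Strong flux.** Integrate Eq. (20) over $[-Q,Q]$. For $|k|>Q$, both $1/2\pi-\rho(k)$ and $\int_{-Q}^QR(k-q)\,dq$ are $O[1/(1+|k|-Q)]$. Replacing $\rho_{\rm out}$ by $1/2\pi$ therefore makes an error of order one. Since $R=1/(4\pi k^2)+O(k^{-4})$,
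$$x=\frac Q{2\pi}+\frac1{2\pi}\int R(k)\min(|k|,2Q)\,dk+O(1)=\frac Q{2\pi}+\frac{\ln Q}{4\pi^2}+O(1).$$
By Eq. (21), $\frac12-\Phi$ lies between two positive multiples of $e^{-\pi Q}$. So, up to factors bounded above and below,
$$\tfrac12-\Phi(x)\asymp\sqrt x\,e^{-2\pi^2x}.\tag{31}$$
For coherent light the distance from $\frac12$ falls only as $1/(16x)$.

## V. Finite numerical aperture

For $p<1$, Eq. (4) still holds, but vacuum fluctuations enter through the unilluminated part of the dipole wave. We now find their effect at weak and at strong flux, with $p$ fixed.

### A. Weak flux

Send one photon in each period $1/F$, with amplitude proportional to $\sin2\pi Ft$ during the first half of the period. Its mean square detuning is $(2\pi F)^2$. For a single photon, $\tau(0)$ is $p$ times the spectral average of $K\ge4-16k^2$. The excitation left over from the previous period is at most $e^{-1/2F}$. The mean population is therefore at least $4x-64\pi^2x^3/p^2$, up to exponentially small terms. Together with Eq. (30), this gives

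$$4x-P_{\max}(x,p)\asymp x^3\qquad(x\to0).\tag{32}$$

For a dipole wave incident from one hemisphere, $p=1/2$, half of the scattered light goes backward, and the reflectance is $\bar P/(4x)$. Its smallest possible deviation from unity is thus of order $x^2$, compared with $8x$ for coherent light.

### B. Strong flux

We show that

$$P_{\max}(x,p)=\frac12-\frac{1-p+o(1)}{16x}\qquad(x\to\infty).\tag{33}$$

**Upper bound.** We need a lower bound on $I$ in Eq. (14). Fix ${\rm Im}\,\omega=-p/2$, and let $V(t,t')$ be the propagator of the homogeneous part of Eq. (10). The calculation leading to Eq. (12) gives $\|V(t,t')\|\le e^{-(1-p)(t-t')/2}$. For any $h>0$,

$$\phi(t+h)=V(t+h,t)\phi(t)-\int_t^{t+h}V(t+h,t')\,\xi\,dt'.\tag{34}$$

In particular $|w|\le\|\phi\|\le2/(1-p)$.

Let $F(t)=\|c(t)\Psi\|^2$ and $m=\langle\xi|V(t,t')|\xi\rangle$. Solve the first and third rows of the equation for $Ve_0$, and insert them in the second row. With $V_{00}=e_0^\dagger V(t'',t')e_0$, this gives

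$$
\begin{aligned}
\partial_tm=-m-2p\int_{t'}^tdt''\Big[&e^{-(1/2-i\omega)(t-t'')}\langle c(t'')\Psi|V_{00}|c(t)\Psi\rangle\\
+\ &e^{-(1/2+i\omega)(t-t'')}\langle c(t)\Psi|V_{00}|c(t'')\Psi\rangle\Big].
\end{aligned}
$$

Both exponentials and $\|V_{00}\|$ are at most one in modulus, so $|\partial_tm|\le1+4p\sqrt{F(t)}\int_{t'}^t\sqrt F$. Integration and the Cauchy-Schwarz inequality give

$$\Delta(t,t'):=1-{\rm Re}\,m\le(t-t')\left(1+2p\int_{t'}^tF\right).$$

Since $\int F=n$, for $0\le h'\le h$ we obtain

$$\int_0^T\Delta(t+h,t+h')\,dt\le T\delta,\qquad \delta=h+\frac{2pn}{T}h^2.\tag{35}$$

Take the inner product of Eq. (34) with $\xi$. Because $V$ is a contraction, $\|(V^\dagger-1)\xi\|^2\le2\Delta$, and so

$$\int_t^{t+h}[1-\Delta(t+h,t')]\,dt'\le{\rm Re}\,[w(t)-w(t+h)]+\sqrt{2\Delta(t+h,t)}\,\|\phi(t)\|.$$

Integrate over $0\le t\le T$, use Eq. (35), and take the infimum over $\omega$ on the line:

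$$hT(1-\delta)-\frac{4h}{1-p}\le\sqrt{2T\delta I}.$$

By the Cauchy-Schwarz inequality, this remains true when $\delta$ and $I$ are averaged over a mixture. We may then set $\delta=h+2xh^2$. If $\delta<1$, Eq. (14) gives, for $T\to\infty$,

$$\frac12-P_{\max}\ge\frac{(1-p)h^2(1-\delta)^2}{8\delta}.$$

The choice $h=x^{-2/3}$ makes the right side $(1-p)[1-O(x^{-1/3})]/(16x)$.

**Attainment.** We use amplitude-squeezed light, with a finite bandwidth so that its photon cost can be counted. Let the coherent amplitude of $b$ be $\beta>0$, and divide time into bins of length $h=\beta^{-3/2}$. In each bin, squeeze the flat temporal mode of $c$ in amplitude by a fixed parameter $r$. Then

$$x=\beta^2+\frac{p\sinh^2r}{h}=\beta^2\,[1+O(\beta^{-1/2})].$$

We compare the Bloch vector $\mathbf v=\langle(\sigma^-+\sigma^+,\ i\sigma^--i\sigma^+,\ \sigma_z)\rangle$ with the solution $\tilde{\mathbf v}$ of the broadband equations [5],

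$$\dot{\tilde{\mathbf v}}=\Lambda\tilde{\mathbf v}-\begin{pmatrix}0\\0\\1\end{pmatrix},\qquad \Lambda=\begin{pmatrix}-\gamma_1&0&2\beta\\0&-\gamma_2&0\\-2\beta&0&-\gamma_1-\gamma_2\end{pmatrix}.$$

Here $\gamma_{1,2}=(1-p+pe^{\mp2r})/2$. The stationary solution $\mathbf v^*$ has $|\mathbf v^*|=O(1/\beta)$ and

$$v_3^*=-\frac{\gamma_1}{4\beta^2+\gamma_1(\gamma_1+\gamma_2)}.$$

The bins are independent. Within one bin, $b$ may be replaced by $\beta+\sqrt{p/h}\,a$ in the normally ordered Dyson series of Eq. (8), with $a$ in a squeezed vacuum. The terms with $m$ factors $a$ or $a^\dagger$ and $j$ other factors are bounded by $(C\sqrt h)^m(C\beta h)^j/(\sqrt{m!}\,j!)$, where $C$ depends on $r$. They vanish for odd $m$.

The leading term with $m=2$ is $(t^2/h)D\mathbf v(0)$, where $D=\Lambda-\Lambda|_{r=0}$ is diagonal. In $\tilde{\mathbf v}$ the corresponding term is $tD\mathbf v(0)$. For equal initial values and $0\le t\le h$, therefore,

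$$\mathbf v(t)=\tilde{\mathbf v}(t)+\left(\frac{t^2}h-t\right)D\mathbf v(0)+O\!\left(\beta h^2|\mathbf v(0)|+h^2\right).\tag{36}$$

The map over one bin is affine, and its linear part has norm at most $e^{-\gamma_1h}+O(\beta h^2)$. This is less than one for large $\beta$, so the atom approaches a periodic state. Write that state at the start of a bin as $\mathbf v^*+\mathbf d$. Equation (36) gives

$$(1-e^{h\Lambda})\,\mathbf d=O(\beta h^2|\mathbf d|+h^2).$$

Since $\|e^{h\Lambda}\|\le e^{-\gamma_1h}$, we get $|\mathbf d|=O(h)$. Since $h\|\Lambda\|\to0$, we then also get $\Lambda\mathbf d=O(h)$, whose first component gives $d_3=O(h/\beta)$. By Eq. (36), $v_3(t)=v_3^*+O(\beta^{-5/2})$ throughout the bin. Hence

$$\bar P=\frac12-\frac{1-p+pe^{-2r}+o(1)}{16x}.$$

As $r$ can be arbitrarily large, Eq. (33) follows.

Near saturation, nonclassical light can thus reduce the flux needed for a given scattering rate by the factor $1/(1-p)$, and by no more. The factor is 2 for a dipole wave filling one hemisphere. It is $147/83$ for the longitudinally polarized beam with $p=64/147$ considered in Ref. [1].

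## VI. Discussion

For coherent light, the flux in the dipole wave fixes the scattering rate through Eq. (1). We have shown that the same parameter limits the rate for every quantum state, through Eq. (4), and that the limit is exact at full overlap. The optimal photons fill a band of Bethe frequencies around resonance as densely as Eq. (18) allows. Their wave function (25) has the form of the super-Tonks-Girardeau state [13].

The absence of a lasting inversion holds for arbitrary incident light, including light that is entangled across times or modes. It does rely on the flat free-space spectrum behind Eq. (5). An atom in a cavity can be inverted in the steady state [17].

Several questions remain open. For $p<1$ we have found the optimum only in the limits (32) and (33), and at intermediate flux we have only bounds. We have also not proposed a source for the state (25). How close to $\Phi$ can one come with the light from a few driven atoms? Finally, is there a similar limit for a $J=0$ to $J=1$ transition driven through all three dipole waves?
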